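# Realized Laplace transforms and the equivalence–singularity dichotomy for stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the laws of two stable processes must be either equivalent or mutually singular, as Gaussian laws are. For every $\alpha\in(0,2)$ we construct two symmetric $\alpha$-stable processes with stationary increments for which neither alternative holds. This disproves the dichotomy conjectured by Chatterji and Ramaswamy. The construction places a one-sided stable variable in the stochastic scale of a pure-jump process and recovers it from a single path with the realized Laplace transform. We then settle the question for changes of location and scale. For translates, the dichotomy holds for all stable laws of index $\alpha\ge1$, and it fails for every $\alpha<1$, even under symmetry. For dilations, it holds for all strictly stable laws.

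## 1. Introduction

Stable processes are the standard heavy-tailed counterparts of Gaussian processes. A process $X$ is stable with index $\alpha\in(0,2]$ if, for independent copies $X^{(1)},X^{(2)}$ and all $a,b>0$,
$$aX^{(1)}+bX^{(2)}\overset{d}{=}(a^\alpha+b^\alpha)^{1/\alpha}X+x_{a,b},\tag{1.1}$$
where $x_{a,b}$ is a deterministic function. The first question in inference from one observed path is whether two candidate laws can be told apart without error. For $\alpha=2$ there are only two possibilities. By the theorem of Feldman [4] and Hájek [5], two Gaussian laws are either equivalent or singular. For a Gaussian law and its translate, equivalence holds exactly when the translation lies in the Cameron–Martin space [2].

Our subject is the case $\alpha<2$. One-sided stable laws on the line show that some restriction is needed, and the natural one is symmetry. The conjecture that symmetric stable laws obey the dichotomy goes back to Chatterji and Ramaswamy [3]. Marques and Cambanis [9] proved it within several classes, including independently scattered measures and harmonizable processes. Admissible translates of stable laws were studied by Zinn [15], and the dichotomy for translates was obtained in [8] for a class of invertible processes. To our knowledge, the general problem has remained open, both for pairs of laws and for translates.

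There are two obstacles. First, the finite-dimensional densities have no usable closed form, so likelihood ratios cannot be computed. Second, a stable process cannot in general be transformed linearly into independent variables, so the question does not reduce to one about product measures.

Our approach starts from the realized Laplace transform of Todorov and Tauchen [14]. They observed that the empirical characteristic function of the rescaled increments of a pure-jump process estimates the Laplace transform of its stochastic scale. For our purposes, this means that the scale is a function of the path. Any constraint on the scale is therefore an almost sure property of the process. We choose a scale that is itself stable, with index below one, so that it is confined to a cone. The observed process is then symmetric and stable, but its law retains the cone. Two overlapping cones give two laws that are neither equivalent nor singular.

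When the driving process is Cauchy, the same statistic also recovers the drift, and a deterministic trend moves the cone. This gives a counterexample for translates whenever $\alpha<1$. We prove that this restriction is sharp. A single nonsingular translate forces a stable law to be infinitely differentiable in that direction, and for $\alpha\ge1$ this yields a full Cameron–Martin theorem. A parallel argument proves the dichotomy for dilations at every index.

Several ingredients come from earlier work. Randomizing the scale by a positive stable variable is the classical sub-stable construction [12]; we randomize the skewness too. Lemma 3 is the binomial argument behind the zero–two law [11] and Mineka's coupling [10]. The passage from higher differences to derivatives follows Marchaud [7], and our treatment of dilations is related to Kato's criterion for holomorphic semigroups [6]. Finally, once a stable law is known to have one derivative in a given direction, its higher smoothness, its analyticity for $\alpha\ge1$ and the square integrability of its score belong to the theory of differentiable measures; see Bogachev [1]. Our contribution at that point is to obtain the first derivative from nonsingularity alone. We include proofs of all these steps.

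Section 2 fixes the notation and assumptions. Section 3 states the main results, and Section 4 works out an example in closed form. Section 5 applies the results to identification, Section 6 concludes, and Section 7 contains the proofs.

## 2. Setting and assumptions

A process indexed by an arbitrary set $I$ is a random element of $\mathsf E=\mathbb R^I$, equipped with the product $\sigma$-field. The finite signed measures on $\mathsf E$ form a commutative Banach algebra $\mathcal M$ under convolution and the total variation norm $\|\cdot\|$. We write $\ll$, $\sim$ and $\perp$ for absolute continuity, equivalence and singularity. For probability measures, $\mu\wedge\nu$ has mass $1-\|\mu-\nu\|/2$, and it vanishes exactly when $\mu\perp\nu$.

If $X$ has law $\mu$, then $\mu_h$ denotes the law of $X+h$ and $D_c\mu$ the law of $cX$.

**Assumption A.** *The law $\mu$ of $X$ satisfies (1.1) for some $\alpha\in(0,2]$.*

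**Assumption A′.** *Assumption A holds with $x_{a,b}=0$, that is, $\mu$ is strictly stable.*

A stable law is symmetric if $X\overset d=-X$, in which case Assumption A′ holds. Our positive results need no other assumption on the process.

The counterexamples come from a model with a stochastic scale. For $0<\phi\le\pi/2$ define the open sector
$$\Sigma(\phi)=\{w\in\mathbb C\setminus\{0\}:|\arg w|<\phi\}.$$
For $\beta\in(0,2)$ put $\phi_\beta=\frac\pi2\min(\beta,2-\beta)$, and let $\Sigma_\beta$ be the closure of $\Sigma(\phi_\beta)$. For each $w\in\Sigma_\beta$ there is a strictly $\beta$-stable law on $\mathbb R$ whose characteristic function equals $\exp(-u^\beta w)$ for $u\ge0$; see [13], Section 14. Since $\Sigma_\beta$ is a convex cone, the following specification is consistent.

**Assumption B.** *The process $\zeta=(\zeta_t)_{t\ge0}$ is càdlàg with values in $\Sigma_\beta$. Given $\zeta$, the process $X$ starts at zero and has independent increments with*
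$$\mathbb E\big(e^{iu(X_t-X_s)}\mid\zeta\big)=\exp\Big(-u^\beta\int_s^t\zeta_r\,dr\Big),\qquad u\ge0,\quad s<t.\tag{2.1}$$

We call $\zeta$ the complex scale of $X$. When $\zeta$ is real, $X$ has the law of $\int\zeta_{t-}^{1/\beta}\,dZ_t$ for an independent symmetric $\beta$-stable Lévy process $Z$. This is the leading term of the model in [14]. The imaginary part of $\zeta$ adds skewness.

**Lemma 1.** *Let Assumption B hold. Suppose that the process $\zeta$ is strictly $\gamma$-stable for some $\gamma\in(0,1)$ and has the same law as its complex conjugate. Then $X$ is symmetric and stable with index $\alpha=\beta\gamma$.*

Thus $X$ can be symmetric even though its conditional laws are not.

**Remark 1.** For $\beta=1$, the set $\Sigma_1$ is the closed right half-plane. Given $\zeta$, the process is a Cauchy process with local scale $\operatorname{Re}\zeta_t$ and drift $-\operatorname{Im}\zeta_t$. Adding the trend $ct$ to $X_t$ replaces $\zeta$ by $\zeta-ic$.

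## 3. Equivalence and singularity of stable laws

### 3.1. Two stable laws

Let $\Delta_n=2^{-n}$ and $\Delta_j^nX=X_{j\Delta_n}-X_{(j-1)\Delta_n}$. We use the complex form of the realized Laplace transform,
$$V_t^n(u)=\Delta_n\sum_{j=1}^{\lfloor t/\Delta_n\rfloor}\exp\big(i\,u^{1/\beta}\Delta_n^{-1/\beta}\Delta_j^nX\big).\tag{3.1}$$
Up to normalization, its real part is the statistic of [14].

**Lemma 2.** *Under Assumption B, for every $t\ge0$ and $u>0$,*
$$V_t^n(u)\longrightarrow\int_0^te^{-u\zeta_s}\,ds\qquad\text{almost surely}.\tag{3.2}$$
*Consequently, for every dyadic $q\in[0,1)$ there is a measurable function $\widehat\zeta_q$ of the values of $X$ at dyadic times in $[0,1]$ such that $\widehat\zeta_q=\zeta_q$ almost surely. This function depends on $\beta$ but not on the law of $\zeta$.*

Lemma 2 transfers the Lebesgue decomposition of two scale processes to the observed processes. Together with Lemma 1, it gives our first result. We say that $X$ has *2-dependent increments* if, for every $s$, its increments on $[0,s]$ are independent of its increments on $[s+2,\infty)$.

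**Theorem 1.** *Let $0<\alpha<2$.*

*(a) There are symmetric $\alpha$-stable processes $X$ and $X'$ with stationary increments whose laws $\mu,\mu'$ on $\mathbb R^{[0,1]}$ satisfy*
$$\mu\ll\mu',\qquad \mu'\not\ll\mu.$$
*In particular, these laws are neither equivalent nor singular. Both processes can be chosen self-similar. Alternatively, both can be chosen with 2-dependent increments.*

*(b) For any $p,p'\in(0,1]$ there are symmetric $\alpha$-stable laws $\mu,\mu'$ such that the absolutely continuous part of $\mu$ with respect to $\mu'$ has mass $p$, and that of $\mu'$ with respect to $\mu$ has mass $p'$.*

By the last sentence of part (a), a mixing assumption does not restore the dichotomy on a bounded observation interval.

**Remark 2.** Every infinite-dimensional Banach space carries a pair as in (a). Enumerate the dyadic times in $[0,1]$ as $(q_k)$ and take a normalized basic sequence $(e_k)$. Choose $c_k>0$ so small that $\sum c_k|X_{q_k}|<\infty$ almost surely under both laws. Then $\sum c_kX_{q_k}e_k$ is symmetric $\alpha$-stable, and it determines all the observations used in Lemma 2.

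### 3.2. A stable law and its translates

We turn to the detection of a deterministic signal in stable noise. Define
$$H(\mu)=\{h\in\mathsf E:\ \mu_{th}\not\perp\mu\ \text{ for some }t\ne0\}.$$

**Theorem 2.** *Let Assumption A hold in parts (a) and (b).*

*(a) For $h\in H(\mu)$, the map $t\mapsto\mu_{th}$ is infinitely differentiable in $\mathcal M$. Its derivative at zero has a density $S_h\in L^2(\mu)$. The set $H(\mu)$ is a Hilbert space under the norm $|h|=\|S_h\|_{L^2(\mu)}$. If we put $|h|=\infty$ outside $H(\mu)$, then*
$$c_\alpha\min(1,|h|)\le\|\mu_h-\mu\|\le\min(2,|h|),\qquad h\in\mathsf E,\tag{3.3}$$
*where $c_\alpha>0$ depends only on $\alpha$.*

*(b) If $\alpha\ge1$, then $\mu_h\sim\mu$ for $h\in H(\mu)$, and $\mu_h\perp\mu$ for all other $h$.*

*(c) For every $\alpha\in(0,1)$ there is a symmetric $\alpha$-stable process with stationary increments whose law $\mu$ on $\mathbb R^{[0,1]}$ satisfies*
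$$\mu_h\not\perp\mu,\qquad\mu_h\not\ll\mu,\qquad\mu\not\ll\mu_h$$
*for every trend $h_t=ct$ with $c\ne0$. The process can be chosen self-similar, or with 2-dependent increments.*

The quantity $|h|^2$ is the Fisher information for the amplitude of the signal $h$. For $\alpha=2$, $|h|$ is the Cameron–Martin norm. The constants in (3.3) do not depend on the dimension or on the dependence structure of the noise.

The threshold at $\alpha=1$ comes from the size of the derivatives. The $k$th derivative of $t\mapsto\mu_{th}$ has norm at most $k^{k/\alpha}|h|^k$, and this bound implies analyticity when $\alpha\ge1$. Part (c) shows that no other argument could cover smaller indices.

### 3.3. A stable law and its dilations

For a change of scale there is no threshold.

**Theorem 3.** *Let Assumption A′ hold, with any $\alpha\in(0,2]$. Then the laws $D_c\mu$, $c>0$, are either all equivalent or pairwise singular.*

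Both cases occur in infinite dimensions when $\alpha<2$. For a nondegenerate strictly stable Lévy process, Lemma 2 recovers the scale, so the dilations are singular. For the example in the next section they are equivalent.

## 4. An explicit example

For $\alpha=1/2$ everything can be computed. Let $Z$ be a standard Cauchy process and let $G_1,G_2$ be standard normal variables, all independent. For $\kappa>0$ set
$$X_t^\kappa=(G_1^{-2}+G_2^{-2})\,Z_t+\kappa\,(G_1^{-2}-G_2^{-2})\,t,\qquad 0\le t\le1.$$
Recall that $\mathbb E e^{-z/G_1^2}=e^{-\sqrt{2z}}$ for $\operatorname{Re}z\ge0$. Hence, for a step function $f$,
$$\mathbb E\exp\Big(i\int f\,dX^\kappa\Big)=\exp\Big\{-2\sqrt2\,\operatorname{Re}\Big(\int|f|+i\kappa\int f\Big)^{1/2}\Big\}.$$
The exponent is real and homogeneous of degree $1/2$, so $X^\kappa$ is symmetric and $1/2$-stable.

The realized Laplace transform recovers the random scale $s$ and the random drift $b$. The pair $(s,b)$ has a positive density on the cone $|b|<\kappa s$, and the conditional law of the process given $(s,b)$ does not depend on $\kappa$. Moreover, $b/(\kappa s)$ is distributed as the cosine of a uniform angle.

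It follows that for $\kappa<\kappa'$ the law of $X^\kappa$ is absolutely continuous with respect to that of $X^{\kappa'}$. In the other direction, the absolutely continuous part has mass
$$\frac2\pi\arcsin\frac{\kappa}{\kappa'}.$$
For instance, the test of $\kappa=1$ against $\kappa=2$ that rejects when $|b|\ge s$ has size zero and power $2/3$, and no test of size zero does better. Between Gaussian laws, the best power at size zero is always $0$ or $1$.

A dilation maps the cone onto itself, so it gives an equivalent law. A linear trend shifts the cone, which gives the behavior in Theorem 2(c).

## 5. An application to identification of location, scale and index

Although the general dichotomy fails, nonsingularity still has strong consequences.

**Theorem 4.** *(a) If two stable laws $\mu,\mu'$, possibly of different indices, are not singular, then $H(\mu)=H(\mu')$, with equivalent norms.*

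*(b) If a strictly stable law has pairwise singular dilations, then it is singular to every strictly stable law of a different index.*

*(c) If $X$ is symmetric and stable with index $\alpha\ge1$, then for all $c\ne0$ and $h\in\mathsf E$ the laws of $X$ and $cX+h$ are either equivalent or singular.*

Part (a) extends the Gaussian fact that equivalent laws have the same Cameron–Martin space. Part (b) says that whenever one path distinguishes between scales, it also distinguishes the index, against alternatives with arbitrary dependence. It applies to every nondegenerate ergodic stationary strictly stable sequence, because distinct ergodic laws are singular. Singularity at different indices was proved in [9] for two sequences of independent variables.

## 6. Conclusion

Symmetric stable laws do not satisfy the Feldman–Hájek dichotomy at any index below two. The obstruction is a constraint on a latent scale, which the realized Laplace transform makes observable. The dichotomy for translates holds for all stable laws of a given index exactly when $\alpha\ge1$, and the dichotomy for dilations holds for all strictly stable laws.

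We do not obtain a criterion for the equivalence of two arbitrary stable laws. For $\alpha<1$, we also leave open whether $\mu_h\not\perp\mu$ for every $h\in H(\mu)$; by (3.3) this holds when $|h|<2$.

## 7. Proofs

Below, $C$ denotes a finite constant whose value may change between occurrences. Derivatives and integrals of $\mathcal M$-valued functions are taken in norm. Taking images under a bijective map $x\mapsto cx+h$ is a linear isometry of $\mathcal M$, a fact we use repeatedly.

### 7.1. Preliminary results

The three lemmas of this section lead from nonsingularity to Hölder continuity, then to smoothness, and finally to equivalence.

**Lemma 3.** *Let $\nu,Q$ be probability measures such that $\nu\wedge(\nu*Q)$ has mass $m>0$. Then, for $n\ge1$,*
$$\|(Q-\delta_0)*(\nu*Q)^{*n}\|\le\frac2{\sqrt{(n+1)m}}.$$

*Proof.* Put $\rho=\nu\wedge(\nu*Q)$ and $B=(\delta_0+Q)/2$. The measure $\nu*Q$ dominates both $\rho$ and $\rho*Q$. Hence $\nu*Q=B*\rho+\eta$, where $\eta\ge0$ has mass $1-m$.

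Expanding in powers of $Q$ and using the unimodality of the binomial coefficients, we get
$$\|(Q-\delta_0)*B^{*j}\|\le2^{-j}\sum_{l=0}^{j+1}\Big|\binom j{l-1}-\binom jl\Big|=2^{1-j}\binom j{\lfloor j/2\rfloor}\le\frac2{\sqrt{j+1}}.$$
Now expand $(B*\rho+\eta)^{*n}$. The norm in the lemma is at most $2\,\mathbb E(Y+1)^{-1/2}$, where $Y$ is binomial with parameters $n$ and $m$. Jensen's inequality and the bound $\mathbb E(Y+1)^{-1}\le1/((n+1)m)$ finish the proof. ∎

**Lemma 4.** *Let $(Q_t)_{t\ge0}$ be a convolution semigroup of probability measures with $Q_0=\delta_0$. Let $\mu$ be a probability measure and put $F(t)=Q_t*\mu$. Suppose there are $b,\delta,r>0$ such that:*

*(i) $\|F(t)-F(0)\|\le bt^\delta$ for all $t\ge0$;*

*(ii) for every $k\ge1$ there are a probability measure $\nu_k$ and a linear isometry $U_k$ of $\mathcal M$ with $\nu_k^{*k}=\mu$ and $Q_t*\nu_k=U_kF(k^rt)$ for all $t\ge0$.*

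*Then $F$ is infinitely differentiable on $[0,\infty)$. The number $N=\|F'(0)\|$ is bounded in terms of $b,\delta,r$ only, and*
$$\|F^{(k)}(t)\|\le(k^rN)^k,\qquad t\ge0,\quad k\ge1.\tag{7.1}$$
*If $r\le1$, then $F$ is real analytic on $(0,\infty)$.*

*Proof.* Constants in this proof depend only on $b,\delta,r$. We work with bounded continuous functions $G:[0,\infty)\to\mathcal M$ under the supremum norm, and write $\tau_sG(t)=G(t+s)$. By (i) and the semigroup property, $F$ is such a function.

*Step 1: higher differences.* Fix $k=\lceil2/\delta\rceil$. By (ii),
$$(1-\tau_s)^kF(t)=Q_t*\big((\delta_0-Q_s)*\nu_k\big)^{*k}.$$
Each of the $k$ factors has norm $\|F(k^rs)-F(0)\|\le b(k^rs)^\delta$. Therefore
$$\|(1-\tau_s)^kF\|_\infty\le Cs^2,\qquad0\le s\le1.\tag{7.2}$$

*Step 2: the first derivative.* Fix a smooth probability density $\chi$ with compact support in $(0,1)$, and define
$$A_\varepsilon G=G-\int(1-\tau_{\varepsilon s})^kG\,\chi(s)\,ds.$$
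Expanding the power gives
$$A_\varepsilon G(t)=\frac1\varepsilon\int_0^\infty G(y)\,K\Big(\frac{y-t}\varepsilon\Big)dy,\qquad K(s)=\sum_{j=1}^k(-1)^{j+1}\binom kj\frac{\chi(s/j)}j.$$
The kernel $K$ is smooth with compact support in $(0,k)$. Thus $A_\varepsilon G$ is continuously differentiable, and $\|(A_\varepsilon G)'\|_\infty\le C\varepsilon^{-1}\|G\|_\infty$. By (7.2), $\|F-A_\varepsilon F\|_\infty\le C\varepsilon^2$ for $\varepsilon\le1$.

The operators $A_\varepsilon$ commute, so
$$A_\varepsilon F-A_{2\varepsilon}F=A_\varepsilon(F-A_{2\varepsilon}F)-A_{2\varepsilon}(F-A_\varepsilon F).$$
For $\varepsilon\le1/2$, the derivative of this function therefore has norm at most $C\varepsilon$. Consequently the series
$$F=A_1F+\sum_{j\ge1}(A_{2^{-j}}F-A_{2^{1-j}}F)$$
converges uniformly together with its derivatives. So $F$ is continuously differentiable and $N\le C$. Since $F'(t)=Q_t*F'(0)$, we also have $\|F'(t)\|\le N$.

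*Step 3: all derivatives.* Now let $k$ be arbitrary and put $G(t)=Q_t*\nu_k$. By (ii) and Step 2, $G$ is continuously differentiable and $\|G'\|_\infty\le k^rN$. Differentiate the identity
$$F(t_1+\dots+t_k)=G(t_1)*\dots*G(t_k)$$
once in each variable, in succession. This shows that $F$ is $k$ times continuously differentiable and proves (7.1).

If $r\le1$, the right side of (7.1) is at most $k!\,(eN)^k$. Taylor's formula then gives analyticity. ∎

**Lemma 5.** *Let $(\theta_s)_{s\in\mathbb R}$ be a one-parameter group of measurable bijections of $\mathsf E$. Let $\mu$ be a probability measure and put $\Phi(s)=\mu\circ\theta_s^{-1}$. If $\Phi$ is real analytic in $\mathcal M$ near one point, then all the measures $\Phi(s)$ are equivalent.*

*Proof.* The group acts on $\mathcal M$ by isometries, so $\Phi$ is analytic on all of $\mathbb R$. Let $\lambda=\sum_j2^{-j}\Phi(s_j)$, where $(s_j)$ enumerates the rationals. By continuity, a set is $\lambda$-null exactly when it is null for every $\Phi(s)$. In particular, the group preserves the class of $\lambda$-null sets.

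The measures absolutely continuous with respect to $\lambda$ form a closed subspace of $\mathcal M$. Hence the Taylor coefficients of $\Phi$ at zero have densities $f_k\in L^1(\lambda)$, and $\sum_k\varepsilon^k\|f_k\|_{L^1(\lambda)}<\infty$ for some $\varepsilon>0$. For $\lambda$-almost every $x$, the series
$$f(s,x)=\sum_ks^kf_k(x)$$
thus converges on $(-\varepsilon,\varepsilon)$. For each $s$ in this interval, $f(s,\cdot)$ is a density of $\Phi(s)$.

Let $A$ be the set where all the $f_k$ vanish. The analytic function $s\mapsto\Phi(s)(A)$ vanishes near zero, hence everywhere, and so $\lambda(A)=0$. For almost every $x$, the function $f(\cdot,x)$ therefore has only countably many zeros. By Fubini's theorem there is an $s_0$ with $f(s_0,\cdot)\ne0$ almost everywhere, which means that $\Phi(s_0)\sim\lambda$. Since the group preserves $\lambda$-null sets, $\Phi(s)\sim\lambda$ for all $s$. ∎

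### 7.2. Proof of Lemma 1

Every finite linear combination of values of $X$ has the form $\int f\,dX$ for a step function $f$ with bounded support. Let $f_+,f_-$ be the positive and negative parts of $f$. By (2.1),
$$\psi(f):=\mathbb Ee^{i\int f\,dX}=\mathbb Ee^{-\Lambda_f(\zeta)},\qquad\Lambda_f(\zeta)=\int\big(f_+(t)^\beta\zeta_t+f_-(t)^\beta\bar\zeta_t\big)\,dt.$$
The functional $\Lambda_f$ is real-linear in $\zeta$, and $\Lambda_{af}=a^\beta\Lambda_f$ for $a>0$.

Let $a,b>0$ and $c=(a^\alpha+b^\alpha)^{1/\alpha}$. Strict $\gamma$-stability gives $a^\beta\zeta^{(1)}+b^\beta\zeta^{(2)}\overset d=c^\beta\zeta$ for independent copies. Hence $\psi(af)\psi(bf)=\psi(cf)$, which is Assumption A′. Finally, $\Lambda_{-f}(\zeta)=\Lambda_f(\bar\zeta)$, so $\psi(-f)=\psi(f)$. ∎

### 7.3. Proof of Lemma 2

Condition on $\zeta$. The exponentials in (3.1) are independent and have modulus one. The $j$th has mean $\exp(-u\zeta_j^n)$, where $\zeta_j^n$ is the average of $\zeta$ over $((j-1)\Delta_n,j\Delta_n]$.

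These local averages converge to $\zeta_s$ at every continuity point $s$, and they have nonnegative real part. By bounded convergence, the conditional mean of $V_t^n(u)$ tends to the limit in (3.2). The conditional variance is at most $t\Delta_n$, which is summable in $n$. This proves (3.2).

Write $V_t(u)$ for the limit of $V_t^n(u)$. Since $\zeta$ is locally bounded and right-continuous, almost surely
$$\int_0^t\zeta_s\,ds=\lim_{k\to\infty}k\big(t-V_t(1/k)\big),\qquad\zeta_q=\lim_{k\to\infty}2^k\int_q^{q+2^{-k}}\zeta_s\,ds$$
for all dyadic $t\in[0,1]$ and $q\in[0,1)$. These countably many limits define $\widehat\zeta_q$, with the value zero where a limit fails to exist. ∎

### 7.4. Proof of Theorem 1

Fix $\beta\in(\alpha,2)$, put $\gamma=\alpha/\beta$, and choose angles $0<\phi<\phi'<\phi_\beta$.

*Step 1: the scale processes.* Let $L^1,\dots,L^4$ be independent standard driftless $\gamma$-stable subordinators indexed by $\mathbb R$. Set
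$$J=e^{i\phi}L^1+e^{-i\phi}L^2,\qquad J'=e^{i\phi'}L^3+e^{-i\phi'}L^4,$$
and write $J(a,b]=J_b-J_a$, and likewise for $J'$. A positive stable variable has a strictly positive density on $(0,\infty)$. Hence $J(-1,0]$ has a density that is positive on $\Sigma(\phi)$ and zero elsewhere. The same holds for $J'(-1,0]$ and $\Sigma(\phi')$.

We use either of the following two pairs of scales:
$$\zeta_t=J(-1,0],\qquad\zeta'_t=J'(-1,0];\tag{7.3}$$
$$\zeta_t=J(t-2,t]+J'(t-1,t],\qquad\zeta'_t=J(t-2,t]+J'(t-2,t].\tag{7.4}$$
Each of these processes is stationary, $\Sigma_\beta$-valued, strictly $\gamma$-stable and invariant in law under conjugation. By Lemma 1, the associated processes $X,X'$ are symmetric $\alpha$-stable, and they have stationary increments.

Under (7.3), they are mixtures of strictly $\beta$-stable Lévy processes, hence self-similar with exponent $1/\beta$. Under (7.4), the scale on $[0,s]$ is independent of the scale on $[s+2,\infty)$, so their increments are 2-dependent.

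*Step 2: separating a constant.* We claim that on $[0,1]$ we can write
$$\zeta=W+R,\qquad\zeta'=W'+R',$$
where $W,W'$ are constant in time, $W$ is independent of $R$, $W'$ is independent of $R'$, and $R\overset d=R'$.

For (7.3) take $R=R'=0$. For (7.4) take $W=J(-1,0]$ and $W'=J(-1,0]+J'(-1,0]$, together with
$$R_t=J(0,t]+J'(0,t]+J(t-2,-1]+J'(t-1,0],$$
$$R'_t=J(0,t]+J'(0,t]+J(t-2,-1]+J'(t-2,-1].$$
The claim follows because $J$ and $J'$ have independent stationary increments.

In both cases the laws $\lambda,\lambda'$ of $W,W'$ satisfy
$$\lambda\sim\text{Lebesgue measure on }\Sigma(\phi),\qquad\lambda'\sim\text{Lebesgue measure on }\Sigma(\phi').\tag{7.5}$$
Only $W'$ under (7.4) needs comment. It lies in $\Sigma(\phi')$, and its density is $w\mapsto\int g(w-z)\lambda(dz)$, where $g$ is the density of $J'(-1,0]$. This is positive throughout the open set $\Sigma(\phi')$, because $\lambda$ charges every neighborhood of zero.

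*Step 3: recovering the constant.* For a càdlàg path $z$ on $[0,1)$, let
$$\Theta(z)=z_0+\sum_{0<t<1}\Delta z_t\,\mathbf 1\{\operatorname{Re}\Delta z_t<0\},$$
with $\Theta(z)=0$ if the sum does not converge absolutely.

Under (7.4), the four terms of $R$ almost surely have no common jump times and no jumps at the endpoints. The jumps of the first two terms have positive real part. The jumps of the last two have negative real part, and they sum to $-R_0$ because the subordinators have no drift. Thus, for either pair of scales, almost surely
$$\Theta(w+R)=w\qquad\text{for all }w.$$

By right-continuity, the measurable functional $\Theta$ is a Borel function of the values of $z$ at dyadic times. Substituting the statistics $\widehat\zeta_q$ of Lemma 2 gives a statistic $\widehat W$. For $w\in\Sigma_\beta$, let $M_w$ be the law on $\mathbb R^{[0,1]}$ of the process with scale $w+R$. Then
$$\widehat W=w\qquad M_w\text{-almost surely}.\tag{7.6}$$

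*Step 4: transferring the decomposition.* For a finite positive measure $\xi$ on $\Sigma_\beta$, put $M\xi=\int M_w\,\xi(dw)$. The map $M$ is additive, and it preserves total mass and absolute continuity. By (7.6) it also preserves singularity. It therefore carries Lebesgue decompositions to Lebesgue decompositions, with the same masses.

By Step 2, $\mu=M\lambda$ and $\mu'=M\lambda'$. By (7.5), $\lambda\ll\lambda'$ and $\lambda'\not\ll\lambda$. This proves (a).

For (b), use (7.3). The absolutely continuous part of $\mu'$ with respect to $\mu$ has mass $\mathbb P(|\arg W'|<\phi)$. As $\phi$ ranges over $(0,\phi']$, this takes every value in $(0,1]$. Choose pairs $\mu_1\ll\mu_1'$ and $\mu_2\ll\mu_2'$ for which this mass equals $p'$ and $p$, respectively. Then $\mu_1\otimes\mu_2'$ and $\mu_1'\otimes\mu_2$ are symmetric $\alpha$-stable. They have the required property, since the absolutely continuous part of one product with respect to another is the product of the absolutely continuous parts. ∎

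### 7.5. Proof of Theorem 2

*Part (a), smoothness.* Suppose first that $\mu\wedge\mu_h$ has mass $m>0$, and put $\omega(t)=\|\mu_{th}-\mu\|$.

For $0<a<1$, (1.1) shows that $\mu$ is the convolution of $D_a\mu$ with a probability measure. Hence $\omega(at)\le\omega(t)$. Moreover, $(\mu_h)^{*n}$ is a translate of $D_{n^{1/\alpha}}\mu$. Lemma 3 with $\nu=\mu$ and $Q=\delta_h$ therefore gives
$$\omega(n^{-1/\alpha})\le\frac2{\sqrt{(n+1)m}}.$$
For $0<t\le1$, take $n=\lfloor t^{-\alpha}\rfloor$ and use monotonicity to obtain
$$\omega(t)\le2m^{-1/2}t^{\alpha/2}.\tag{7.7}$$
For $t>1$ this bound is trivial.

We now apply Lemma 4 with $Q_t=\delta_{th}$. Condition (i) is (7.7). For condition (ii), (1.1) provides $x_k\in\mathsf E$ such that the law $\nu_k$ of $k^{-1/\alpha}X+x_k$ satisfies $\nu_k^{*k}=\mu$. We take $r=1/\alpha$ and let $U_k$ be the image under $x\mapsto k^{-1/\alpha}x+x_k$. It follows that $F_h(t)=\mu_{th}$ is smooth and
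$$\|F_h^{(k)}(t)\|\le k^{k/\alpha}N(h)^k,\qquad N(h):=\|F_h'(0)\|.\tag{7.8}$$
By translation this holds for all real $t$. Lemma 4 also gives a constant $C_\alpha$ such that
$$\|\mu_h-\mu\|\le1\quad\Longrightarrow\quad N(h)\le C_\alpha,\tag{7.9}$$
because $m\ge1/2$ in that case.

By rescaling $t$, smoothness and (7.8) extend to every $h\in H(\mu)$. Thus $H(\mu)$ is exactly the set of $h$ for which $\|\mu_{th}-\mu\|\to0$ as $t\to0$. By the triangle inequality, it is a linear space.

The map $h\mapsto F_h'(0)$ is clearly homogeneous. It is additive because
$$\mu_{t(h+h')}-\mu_{th}-\mu_{th'}+\mu=\big((\delta_{th}-\delta_0)*\nu_2\big)*\big((\delta_{th'}-\delta_0)*\nu_2\big)$$
has norm $O(t^2)$.

*Part (a), the score.* Suppose that $N(h)=1$, and consider the positive measure
$$\Gamma=|F_h''(0)|+\int_{-1}^1|F_h'''(s)|\,ds.$$
By (7.8), its mass is bounded in terms of $\alpha$. Taylor's formula gives
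$$0\le F_h(t)\le\mu+tF_h'(0)+t^2\Gamma,\qquad|t|\le1.$$

Let $f,g,l$ be densities of $\mu,F_h'(0),\Gamma$ with respect to a common finite measure. Almost everywhere, $f+tg+t^2l\ge0$ for all rational $t\in[-1,1]$, and hence for all $t\in[-1,1]$. Where $f=0$, this forces $g=0$. Where $f>0$, the choices $t=\pm\sqrt{f/(f+l)}$ give $g^2\le4f(f+l)$.

So $F_h'(0)$ has the density $S_h=g/f$ with respect to $\mu$, and $\int S_h^2\,d\mu\le4(1+\|\Gamma\|)$. By homogeneity and the Cauchy–Schwarz inequality,
$$N(h)\le|h|\le C_\alpha'N(h),\qquad h\in H(\mu).\tag{7.10}$$

*Part (a), completeness.* Fix $\tau\in I$, and choose $u\ne0$ with $\mathbb Ee^{iuX_\tau}\ne0$. Differentiating $\int e^{iux_\tau}\mu_{th}(dx)$ at zero gives
$$|u|\,|h_\tau|\,|\mathbb Ee^{iuX_\tau}|\le N(h).$$
Hence $|\cdot|$ is an inner product norm, and any Cauchy sequence $(h_n)$ converges pointwise to some $h\in\mathsf E$.

The total variation norm is the supremum of the integrals of continuous functions of finitely many coordinates that are bounded by one. Therefore
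$$\|\mu_{t(h-h_n)}-\mu\|\le\liminf_j\|\mu_{t(h_j-h_n)}-\mu\|\le|t|\liminf_jN(h_j-h_n).$$
It follows that $h\in H(\mu)$ and $N(h-h_n)\to0$. By (7.10), $H(\mu)$ is complete.

*Part (a), the bounds.* The upper bound in (3.3) follows from (7.8) with $k=1$ and (7.10). For the lower bound we may assume that $h\ne0$ and that $v=\|\mu_h-\mu\|$ is at most $1$. Then $v>0$. Put $j=\lfloor1/v\rfloor\ge1/(2v)$. Since $\|\mu_{jh}-\mu\|\le jv\le1$, (7.9) gives $jN(h)\le C_\alpha$. Thus $N(h)\le2C_\alpha v$, and (7.10) completes the proof of (a).

*Part (b).* If $h\notin H(\mu)$, singularity holds by definition. If $h\in H(\mu)$ and $\alpha\ge1$, then (7.8) makes $F_h$ analytic. Lemma 5 with $\theta_sx=x+sh$ gives $\mu_h\sim\mu$.

*Part (c).* Since $\alpha<1$, we may take $\beta=1$ in Section 7.4. Let $\mu=M\lambda$, using either (7.3) or (7.4). By Remark 1, $\mu_h=M\lambda_c$, where $\lambda_c$ is the law of $W-ic$.

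By (7.5), the measures $\lambda$ and $\lambda_c$ are equivalent to Lebesgue measure on $\Sigma(\phi)$ and on $\Sigma(\phi)-ic$, respectively. These open sectors both contain all large positive real numbers, so $\lambda\not\perp\lambda_c$. Since $\phi<\pi/2$, the vertex of each sector lies outside the closure of the other. So neither measure is absolutely continuous with respect to the other. Step 4 of Section 7.4 transfers these three statements to $\mu$ and $\mu_h$. ∎

### 7.6. Proof of Theorem 3

Put $P_t=D_{t^{1/\alpha}}\mu$ for $t>0$, and $P_0=\delta_0$. By strict stability, $P_s*P_t=P_{s+t}$. Suppose that the dilations are not pairwise singular. Then $P_a\wedge P_{a+d}$ has mass $m>0$ for some $a,d>0$.

For $s>0$, scaling gives
$$\omega(s):=\|P_{1+s}-P_1\|=\|(P_1-\delta_0)*P_{1/s}\|.$$
The last expression shows that $\omega$ is nondecreasing. Put $\varrho=d/(a+d)$. Lemma 3 with $\nu=P_a$ and $Q=P_d$ yields
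$$\omega(\varrho/n)=\|P_{n(a+d)+d}-P_{n(a+d)}\|\le\frac2{\sqrt{(n+1)m}}.$$
For $s\le\varrho$, take $n=\lfloor\varrho/s\rfloor$ to obtain $\omega(s)\le2\sqrt{s/(\varrho m)}$. For $s>\varrho$ this bound is trivial.

Lemma 4 now applies with $Q_t=P_t$, $\nu_k=P_{1/k}$, $U_k=D_{k^{-1/\alpha}}$ and $r=1$. Hence $t\mapsto P_t$ is analytic on $(1,\infty)$, and so $s\mapsto P_{e^s}$ is analytic on $(0,\infty)$. Lemma 5 with $\theta_sx=e^{s/\alpha}x$ shows that all the dilations are equivalent. ∎

### 7.7. Proof of Theorem 4

*Part (a).* Let $h\in H(\mu)$. If $f$ is a bounded continuous function of finitely many coordinates, then
$$\|(f\mu)_{th}-f\mu\|\le\|f\|_\infty\|\mu_{th}-\mu\|+\int|f(x-th)-f(x)|\,\mu(dx)\longrightarrow0$$
as $t\to0$. Such functions are dense in $L^1(\mu)$. Hence $\|\rho_{th}-\rho\|\to0$ for the nonzero measure $\rho=\mu\wedge\mu'$.

Since $\mu'\ge\rho$ and $\mu'_{th}\ge\rho_{th}$, the laws $\mu'$ and $\mu'_{th}$ are not singular for small $t$. Thus $h\in H(\mu')$. The reverse inclusion follows in the same way. Convergence in either Hilbert norm implies pointwise convergence, so the closed graph theorem shows that the norms are equivalent.

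*Part (b).* Nonsingularity is preserved by convolution: both $\nu_1*\nu_2$ and $\nu_1'*\nu_2'$ dominate $(\nu_1\wedge\nu_1')*(\nu_2\wedge\nu_2')$.

Let $\mu$ have index $\alpha$ and pairwise singular dilations. Suppose that $\mu'$ has index $\alpha'\ne\alpha$ and that $\mu'\not\perp\mu$. Then $\mu'*D_b\mu'\not\perp\mu*D_b\mu$ for every $b>0$. By strict stability,
$$\mu'\not\perp D_{c(b)}\mu,\qquad c(b)=\frac{(1+b^\alpha)^{1/\alpha}}{(1+b^{\alpha'})^{1/\alpha'}}.$$
The function $c$ is continuous and nonconstant, so its range is uncountable. For $c$ in this range, the measures $\mu'\wedge D_c\mu$ are nonzero, pairwise singular and dominated by $\mu'$. This is impossible, because the masses of any finite subfamily sum to at most one.

*Part (c).* By symmetry we may take $c>0$. Suppose that $(D_c\mu)_h\not\perp\mu$. Convolving each of these laws with its reflection removes $h$, and rescaling then gives $D_c\mu\not\perp\mu$. By Theorem 3, $D_c\mu\sim\mu$, and hence $(D_c\mu)_h\sim\mu_h$. It follows that $\mu_h\not\perp\mu$, and Theorem 2(b) gives $\mu_h\sim\mu$. ∎
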